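\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=195mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Springer's theorem for unitary involutions]{Doubles of quaternion
  algebras and\\ Springer's theorem for unitary involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Springer's theorem on extensions of odd degree is proved for hermitian
forms over quaternion algebras with involution of the second kind, in
characteristic different from~$2$. This settles a question of
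Bayer-Fluckiger and Lenstra for all algebras with involution of
index~$2$. Over henselian fields, it also settles the question in every
$2$-power index when the residue algebra has index at most~$2$.
\end{abstract}

\maketitle

\section*{Introduction}

Since Springer's note~\cite{Springer} of 1952, it is known that an
anisotropic quadratic form stays anisotropic over every field extension
of odd degree. A counterpart for hermitian forms over division algebras
came much later, and only in a weak form:
Bayer-Fluckiger--Lenstra~\cite{BL} proved that a form which becomes
hyperbolic over an extension of odd degree is hyperbolic, and asked
whether the same holds for isotropy. For hermitian forms over a field,
or over a quaternion algebra with its canonical involution, the values
$h(x,x)$ lie in the base field and Springer's theorem applies directly.
Parimala--Sridharan--Suresh~\cite{PSS} went beyond these cases by
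answering the question positively for all involutions of the
\emph{first} kind on a quaternion algebra. They also found
counterexamples for unitary involutions on algebras of odd degree, and
we therefore restrict attention to algebras whose index is a power
of~$2$.

The question gained further weight from the isotropy theorems of
Karpenko~\cite{K2} and Karpenko--Zhykhovich~\cite{KZ}: an orthogonal or
unitary involution that becomes isotropic under generic splitting of the
algebra is isotropic over some extension of odd degree. Subsequent
progress has come from restricting the degree of the algebra
(Black--Qu\'eguiner-Mathieu~\cite{BQ}), the base field (Wu~\cite{Wu},
for function fields of $p$-adic curves), or the extension
(Nokhodkar~\cite{Nokhodkar}, for Galois extensions). Without such
restrictions the question has, as far as we know, remained open even for
the one type of involution on a quaternion algebra that~\cite{PSS}
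leaves out.
\medbreak

We answer it in that case. \emph{An anisotropic hermitian form over a
quaternion algebra with unitary involution stays anisotropic over every
extension of odd degree}, for forms of any rank over any field of
characteristic different from~$2$. The question of Bayer-Fluckiger and
Lenstra is thus settled for all algebras with involution of index~$2$,
see Theorem~\ref{thm:main}. We also show that these forms stay
anisotropic under generic splitting, so the extension of odd degree can
be removed from the theorem of Karpenko--Zhykhovich in index~$2$, see
Theorem~\ref{thm:generic}.

Our starting point is the \emph{doubling} construction of
Lewis--Tignol~\cite{LT}. In the case of algebras, it turns an algebra
$B$ with a conjugation $(\iota,\lambda)$ into the twisted quadratic
extension $B'=B\oplus Bj$ with $j^2=\lambda$, and carries hermitian
spaces from $B$ to $B'$. In~\cite{LT} it produces exact octagons of Witt
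groups; here it serves to control isotropy, which Witt groups do not
record. A quaternion algebra $B$ with unitary involution has a natural
conjugation $\iota$, and we take for $\lambda$ an indeterminate. The
double $B'$ is then a biquaternion division algebra with an involution
of the first kind. The passage from unitary to orthogonal involutions by
means of an indeterminate was used earlier by Tignol in his appendix
to~\cite{K1}.

Doubling raises the index from $2$ to $4$, where nothing comparable
to~\cite{PSS} is available. We bring the index down again by choosing
in~\S\ref{sec:double} a decomposition $B'=Q_1\otimes Q_2$ in which
\emph{both} factors are ramified, and by splitting $Q_1$ generically.
In~\S\ref{sec:conic}, an isotropic vector over the function field of the
conic of $Q_1$ is converted, through a Bezoutian, into a relation between
the given form and a form extended from $Q_2$. The decomposition is made
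so that these two forms have entries of different parity for the
valuation of $B'$, which rules out any such relation.

Hermitian forms over function fields of conics have been studied
in~\cite{Dejaiffe}, \cite{PSS}, \cite{QT} and~\cite{MT}, and
Proposition~\ref{prop:conic} is close in spirit to the excellence
theorems of~\cite{PSS} and~\cite{MT}. Our proof of it is elementary and
does not use these works. It recovers the theorem of~\cite{PSS} along the
way (Corollary~\ref{cor:PSS}).

Unitary involutions arise as residues of involutions of the first kind.
For this reason Theorem~\ref{thm:main} also yields Springer's theorem for
orthogonal and symplectic involutions of arbitrarily large index over
henselian fields, provided the residue algebra has index at most~$2$: see
Theorem~\ref{thm:hensel}. We do \emph{not} settle the question for
general algebras of index~$4$ or more; the obstacle is described in
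Remark~\ref{rem:limit}.

\subsection*{Notation}

All fields have characteristic different from~$2$. Let $(D,\sigma)$ be a
finite-dimensional algebra with involution and $\varepsilon=\pm1$. An
$\varepsilon$-hermitian form $h$ on a finitely generated right $D$-module
satisfies
\[
  h(xa,yb)=\sigma(a)h(x,y)b\qquad\text{and}\qquad
  h(y,x)=\varepsilon\,\sigma\bigl(h(x,y)\bigr).
\]
We speak of a \emph{space} when $h$ is nonsingular. The form is
\emph{isotropic} if $h(x,x)=0$ for some $x\neq0$. We keep this definition
after scalar extension, even if $D$ then ceases to be a division algebra.
An involution $\theta$ is \emph{isotropic} if $\theta(a)a=0$ for some
$a\neq0$. A space over a simple algebra is isotropic if and only if its
adjoint involution is, see~\cite[\S6.A]{KMRT}. Inspection of leading
coefficients shows that anisotropy is preserved under purely
transcendental extensions.

\section{Doubles}
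\label{sec:double}

Throughout this section, $K=F(\delta)$ is a quadratic extension of a
field $F$, with $\delta^2=d\in F^\times$. We fix a quaternion division
algebra $B$ with centre $K$ and an $F$-linear involution $\tau$ on $B$
such that $\tau(\delta)=-\delta$.

\subsection{Definitions}
\label{subsec:def}

By a theorem of Albert \cite[(2.22)]{KMRT}, there is a quaternion
$F$-subalgebra $B_0\subset B$ such that $B=B_0\otimes_FK$ and $\tau$
restricts to the canonical involution of $B_0$. Choose generators $e$,
$f$ of $B_0$ with
\[
  e^2=\alpha\in F^\times,\qquad f^2=\beta\in F^\times,\qquad ef=-fe.
\]
Thus $\tau$ changes the signs of $e$, $f$ and $\delta$. Let $\iota$ be
the $F$-automorphism of $B$ that fixes $B_0$ and maps $\delta$ to
$-\delta$.

Let $k=F((t))$ and $B_k=B\otimes_Fk$. Since $\iota^2=\Id$ and $t$ is
central, $(\iota,t)$ is a structure on $B_k$ in the sense
of~\cite[\S1.3]{LT}. Its \emph{double} is the $k$-algebra of
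dimension~$16$
\[
  B'=B_k\oplus B_kj,\qquad\text{where $j^2=t$ and $jx=\iota(x)j$ for
    $x\in B_k$.}
\]
This is the division ring $B((j))$ of twisted Laurent series over $B$. We
write $\cO=B[[j]]$ for its valuation ring. The maximal ideal of $\cO$ is
$j\cO=\cO j$, and $\cO/j\cO=B$.

\subsection{Decomposition}

Let $Q_1$ be the $k$-subalgebra of $B'$ generated by $e\delta$ and $j$,
and let $Q_2$ be the $k$-subalgebra generated by $e$ and $fj$.

\begin{proposition}
  \label{prop:dec}
  The algebras $Q_1\simeq(\alpha d,t)_k$ and $Q_2\simeq(\alpha,\beta
  t)_k$ are quaternion algebras, and $B'=Q_1\otimes_kQ_2$. The tensor
  product $\sigma$ of their canonical involutions is an orthogonal
  involution on $B'$ that preserves $B$, $\cO$ and $j\cO$. The element
  $c=ej$ satisfies
  \begin{equation}
    \label{eq:c}
    \sigma(c)=c\qquad\text{and}\qquad
    \sigma(x)\,c=c\,\tau(x)\quad\text{for $x\in B$.}
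  \end{equation}
\end{proposition}

\begin{proof}
  Among the elements $e$, $f$, $\delta$, $j$, the pairs $\{e,f\}$ and
  $\{\delta,j\}$ anticommute and all the other pairs commute. Therefore
  $e\delta$ anticommutes with $j$, and $e$ anticommutes with $fj$, while
  each of $e\delta$, $j$ commutes with each of $e$, $fj$. The squares of
  $e\delta$, $j$, $e$, $fj$ are $\alpha d$, $t$, $\alpha$, $\beta t$. The
  first statement follows by comparing dimensions. The involution
  $\sigma$ is orthogonal because it is the tensor product of two
  symplectic involutions.

  Each of $\delta=(e\delta)e^{-1}$, $f=j^{-1}(fj)$ and $c=je$ is the
  product of a pure quaternion of $Q_1$ and a pure quaternion of $Q_2$.
  Hence
  \[
    \sigma(\delta)=\delta,\qquad\sigma(f)=f,\qquad\sigma(c)=c,\qquad
    \sigma(e)=-e,\qquad\sigma(j)=-j,
  \]
  and $\sigma$ preserves $B$, $\cO$ and $j\cO$. Finally, $c$ commutes
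  with $e$ and anticommutes with $f$ and $\delta$. The anti-automorphism
  $x\mapsto c^{-1}\sigma(x)c$ thus changes the signs of $e$, $f$ and
  $\delta$, so it agrees with $\tau$ on $B$.
\end{proof}

\subsection{Hermitian spaces}
\label{subsec:herm}

To every hermitian space $(V,h)$ over $(B,\tau)$ we attach the $B'$-vector
space $V'=V\otimes_BB'$ and the form
\begin{equation}
  \label{eq:hprime}
  h'(x\otimes p,\,y\otimes q)=\sigma(p)\,c\,h(x,y)\,q
  \qquad\text{for $x$, $y\in V$ and $p$, $q\in B'$.}
\end{equation}
By~\eqref{eq:c}, this formula defines a hermitian space over
$(B',\sigma)$. It is obtained from $h$ by the extension functor
of~\cite[\S3.3]{LT}, followed by scaling by $c$.

The next proposition says that $h'$ cannot be cancelled, even in part,
against a space that comes from $Q_2$.

\begin{proposition}
  \label{prop:sep}
  Assume $h$ is anisotropic. Let $\varphi$ be a hermitian space of
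  dimension $s\geq0$ over $(Q_2,\sigma)$, and let $\varphi_{B'}$ be its
  extension to $B'$. Every totally isotropic subspace of
  $h'\perp-\varphi_{B'}$ has dimension at most $s/2$.
\end{proposition}

\begin{proof}
  The symmetric elements of $Q_2$ are scalars, hence
  $\varphi\simeq\langle\lambda_1,\ldots,\lambda_s\rangle$ with
  $\lambda_i\in k^\times$. For every integer $m$ we have
  $\sigma(j^m)\lambda_ij^m=(-t)^m\lambda_i$. After a change of basis over
  $B'$, we may therefore assume that $\varphi_{B'}$ is the form
  $\langle\lambda_1,\ldots,\lambda_s\rangle$ on ${B'}^s$ with every
  $\lambda_i$ a unit of $F[[t]]$. Its restriction to $\cO^s$ reduces
  modulo $j$ to a nonsingular hermitian form $\overline\varphi$ on $B^s$,
  for the involution $\sigma\rvert_B$.

  On the other hand, $h'$ takes its values on $V\otimes_B\cO$ in $j\cO$.
  If $x\in V\otimes_B\cO$ has image $\overline x\in V$ modulo $j$, it
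  follows that
  \begin{equation}
    \label{eq:lead}
    h'(x,x)\equiv c\,h(\overline x,\overline x)\bmod j^2\cO.
  \end{equation}

  Suppose $N\subset V'\oplus{B'}^s$ is totally isotropic and $\dim
  N>s/2$. Let $M=(V\otimes_B\cO)\oplus\cO^s$. The $\cO$-module
  $M/(N\cap M)$ is finitely generated and torsion-free, hence free.
  Therefore $N\cap M$ is a direct summand of $M$, and its image
  $\overline N$ in $M/Mj=V\oplus B^s$ has dimension $\dim N$ over $B$.
  For $(x_1,y_1)$, $(x_2,y_2)\in N\cap M$ we have
  \[
    \varphi_{B'}(y_1,y_2)=h'(x_1,x_2)\in j\cO.
  \]
  The projection of $\overline N$ to $B^s$ is thus totally isotropic for
  $\overline\varphi$, so its dimension is at most $s/2$. Consequently
  this projection is not injective, and there exists $(x,y)\in N\cap M$
  with $\overline x\neq0$ and $y\in\cO^sj$. Then
  \[
    h'(x,x)=\varphi_{B'}(y,y)\in j^2\cO.
  \]
  Since $c$ is the product of $j$ and a unit of $\cO$, we obtain
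  $h(\overline x,\overline x)=0$ from~\eqref{eq:lead}. This contradicts
  the hypothesis on $h$.
\end{proof}

\section{Conics}
\label{sec:conic}

In this section $k$ is an arbitrary field, and $D$ is a central division
$k$-algebra with a $k$-linear involution $\sigma$. We assume $D$ contains
a quaternion $k$-algebra $Q$ on which $\sigma$ restricts to the canonical
involution. The centraliser $D_0$ of $Q$ is stable under $\sigma$, and
$D=Q\otimes D_0$. Unadorned tensor products are taken over $k$.

\subsection{Definitions}

Let $Q^0$ be the space of pure quaternions and $C\subset\mathbb{P}(Q^0)$
the conic with equation $x^2=0$. Its homogeneous coordinate ring
$R=\bigoplus_{m\geq0}R_m$ is a domain, and $R_1$ is the dual of $Q^0$. The
identity map of $Q^0$ thus defines an element $n\in Q^0\otimes R_1$, which
satisfies
\[
  n\neq0,\qquad n^2=0\qquad\text{and}\qquad\sigma(n)=-n.
\]
Involutions and forms are extended linearly to $R$ and to $R\otimes R$. If
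$W$ is a $k$-vector space and $w\in W\otimes R$, we write $w_{(1)}$ and
$w_{(2)}$ for the images of $w$ in $W\otimes R\otimes R$ under the two
embeddings of $R$ in $R\otimes R$.

Let $\Omega$ be an algebraic closure of $k$. We identify $Q\otimes\Omega$
with $M_2(\Omega)$, hence $D\otimes\Omega$ with $M_2(D_0\otimes\Omega)$.
The usual parametrisation of the nilpotent matrices then identifies
$R_m\otimes\Omega$ with the space of forms of degree $2m$ in two variables
$\xi$, $\eta$, in such a way that
\begin{equation}
  \label{eq:param}
  n=ab,\qquad\text{where}\quad
  a=\begin{pmatrix}\xi\\ \eta\end{pmatrix}
  \quad\text{and}\quad
  b=\begin{pmatrix}\eta&-\xi\end{pmatrix}.
\end{equation}

\subsection{Bezoutians}

Isotropy over $k(C)$ leaves the following trace over $k$:

\begin{proposition}
  \label{prop:conic}
  Let $(V,h)$ be an $\varepsilon$-hermitian space over $(D,\sigma)$ that
  becomes isotropic over $k(C)$. There is an $\varepsilon$-hermitian
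  space $\varphi$ over $(D_0,\sigma)$, of some dimension $s\geq0$, such
  that $h\perp-\varphi_D$ has a totally isotropic subspace of dimension
  strictly greater than $s/2$.
\end{proposition}

The proof rests on two lemmas. The first produces $\varphi$ by dividing
by the equation of the diagonal, as in the classical construction of the
Bezoutian of two polynomials. The second gives the bound on the
dimension.

\begin{lemma}
  \label{lem:bez}
  Let $H\in D\otimes R_m\otimes R_m$ be in the kernel of the
  multiplication map to $D\otimes R_{2m}$. There is a unique $\Phi\in
  D_0\otimes R_m\otimes R_m$ such that
  \begin{equation}
    \label{eq:bez}
    n_{(1)}\,H\,n_{(2)}=n_{(1)}\,\Phi\,n_{(2)}.
  \end{equation}
\end{lemma}

\begin{proof}
  Equation~\eqref{eq:bez} is a system of linear equations over $k$ in the
  unknown $\Phi$, so existence and uniqueness may be checked over
  $\Omega$. Write $a_i$, $b_i$ for the matrices in~\eqref{eq:param} in
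  variables $\xi_i$, $\eta_i$, for $i=1$, $2$, and let
  \[
    \Delta=b_1a_2=\eta_1\xi_2-\xi_1\eta_2.
  \]
  Then~\eqref{eq:bez} reads $a_1(b_1Ha_2)b_2=a_1(\Delta\Phi)b_2$, which
  is equivalent to $b_1Ha_2=\Delta\Phi$. The left side of the last
  equation is a polynomial with coefficients in $D_0\otimes\Omega$,
  bihomogeneous of bidegree $(2m+1,2m+1)$. By hypothesis it vanishes when
  $(\xi_2,\eta_2)=(\xi_1,\eta_1)$. Being bihomogeneous, it vanishes
  whenever these two pairs are proportional, that is, on the zero set of
  the irreducible polynomial $\Delta$. It is therefore divisible by
  $\Delta$. The quotient is unique and has bidegree $(2m,2m)$.
\end{proof}

\begin{lemma}
  \label{lem:dim}
  Let $y_1$, \ldots, $y_s\in D_0\otimes R_m$ be left linearly independent
  over $D_0$, with $s\geq1$. The left $D$-vector space $P\subset D\otimes
  R_{m+1}$ spanned by $y_1n$, \ldots, $y_sn$ has dimension strictly
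  greater than $s/2$.
\end{lemma}

\begin{proof}
  Let $U=(D_0y_1+\cdots+D_0y_s)\otimes\Omega$. It is a space of forms in
  $\xi$, $\eta$ with coefficients in $D_0\otimes\Omega$, and
  $\dim_\Omega U=s\dim_kD_0$. The space $P\otimes\Omega$ is spanned by
  the products $q\,u\,ab$ with $q\in M_2(\Omega)$ and $u\in U$. The
  columns $qa$ range over all the columns of linear forms in $\xi$,
  $\eta$, hence
  \[
    P\otimes\Omega=\Bigl\{
    \begin{pmatrix}u_1\\ u_2\end{pmatrix}b
    \;\Big|\;u_1,\,u_2\in\xi U+\eta U\Bigr\}
    \qquad\text{and}\qquad
    \dim_kP=2\dim_\Omega(\xi U+\eta U).
  \]
  If $\eta U\subset\xi U$, then multiplication by $\eta/\xi$ is an
  endomorphism of the finite-dimensional space $U$, so some nonzero
  polynomial in $\eta/\xi$ annihilates $U$. This is impossible, since $U$
  is nonzero and lies in the $\Omega(\xi,\eta)$-vector space
  $D_0\otimes\Omega(\xi,\eta)$. Therefore $\dim_kP>2s\dim_kD_0$. The
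  lemma follows because $\dim_kD=4\dim_kD_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conic}]
  Clearing denominators in an isotropic vector of $h_{k(C)}$, we find an
  integer $m$ and a nonzero $x\in V\otimes R_m$ such that $h(x,x)=0$.
  Over the field of fractions of $R$, the algebra $Q$ is simple, hence it
  is generated by $n$ as a two-sided ideal. It follows that $xqn\neq0$
  for some $q\in Q$. The vector $w=xq\in V\otimes R_m$ then satisfies
  \[
    h(w,w)=0\qquad\text{and}\qquad wn\neq0.
  \]
  Lemma~\ref{lem:bez} applies to $H=h(w_{(1)},w_{(2)})$ and yields
  $\Phi\in D_0\otimes R_m\otimes R_m$.

  Let $*$ be the involution on $D\otimes R\otimes R$ that acts as
  $\sigma$ on $D$ and interchanges the two factors $R$. We have
  $H^*=\varepsilon H$, and $(n_{(1)}Xn_{(2)})^*=n_{(1)}X^*n_{(2)}$ for
  all $X$. The uniqueness of $\Phi$ thus gives $\Phi^*=\varepsilon\Phi$.
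  If $p_1$, \ldots, $p_r$ is a $k$-basis of $R_m$, this means that
  \[
    \Phi=\sum_{\mu,\nu}\Phi_{\mu\nu}\otimes p_\mu\otimes p_\nu,
  \]
  where $(\Phi_{\mu\nu})$ is the matrix of an $\varepsilon$-hermitian
  form on $D_0^r$, which may be singular. Let $\pi\colon D_0^r\to D_0^s$
  be a surjective linear map whose kernel is the radical of this form,
  and let $\varphi$ be the induced nonsingular form on $D_0^s$. Writing
  $\pi_1$, \ldots, $\pi_r\in D_0^s$ for the columns of $\pi$, we set
  \[
    y=\sum_\mu\pi_\mu\otimes p_\mu\in D_0^s\otimes R_m,
    \qquad\text{so that}\qquad
    \varphi(y_{(1)},y_{(2)})=\Phi.
  \]
  The entries $y_1$, \ldots, $y_s$ of $y$ are left linearly independent
  over $D_0$, because $\pi$ is surjective.

  Now consider the form $g=h\perp-\varphi_D$ and the vector
  \[
    z=(wn,\,yn)\in(V\oplus D^s)\otimes R_{m+1}.
  \]
  Equation~\eqref{eq:bez} shows that
  \[
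    g(z_{(1)},z_{(2)})=-n_{(1)}(H-\Phi)\,n_{(2)}=0.
  \]
  Expand $z$ in a $k$-basis of $R_{m+1}$, with coefficients $z_\ell\in
  V\oplus D^s$. The last equation says that $g(z_\ell,z_{\ell'})=0$ for
  all $\ell$, $\ell'$. Hence the $D$-subspace $N$ spanned by the $z_\ell$
  is totally isotropic.

  If $s=0$, then $\dim N>0$ because $wn\neq0$. If $s\geq1$, the
  projection of $N$ to $D^s$ is the right span of the columns of a matrix
  over $D$ whose rows are the coordinate vectors of $y_1n$, \ldots,
  $y_sn$. Its dimension is the left rank of these rows, which exceeds
  $s/2$ by Lemma~\ref{lem:dim}. In both cases $\dim N>s/2$.
\end{proof}

\subsection{Example: Skew-hermitian spaces}

The case $D=Q$ gives back the following theorem of
Parimala--Sridharan--Suresh~\cite{PSS}.

\begin{corollary}
  \label{cor:PSS}
  Let $A$ be a central simple $k$-algebra that is Brauer-equivalent to a
  quaternion algebra with conic $C$. Every anisotropic orthogonal
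  involution on $A$ stays anisotropic over $k(C)$.
\end{corollary}

\begin{proof}
  If the quaternion algebra is split, then $k(C)$ is purely
  transcendental over $k$. Otherwise it is a division algebra $Q$, and
  the involution is adjoint to an anisotropic skew-hermitian space $h$
  for the canonical involution of $Q$, see~\cite[(4.2)]{KMRT}. For $D=Q$
  and $\varepsilon=-1$ we have $D_0=k$, and every space $\varphi$ over
  $D_0$ is alternating, hence hyperbolic. If $s=\dim\varphi$, the Witt
  index of $h\perp-\varphi_D$ is therefore exactly $s/2$. By
  Proposition~\ref{prop:conic}, $h_{k(C)}$ is anisotropic.
\end{proof}

\section{Extensions of odd degree}
\label{sec:odd}

\subsection{Anisotropy}

We can now state and prove our main result.

\begin{theorem}
  \label{thm:main}
  Let $A$ be a central simple algebra of index at most~$2$ with an
  involution $\theta$ of either kind, and let $F$ be the subfield of the
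  centre fixed by $\theta$. If $\theta$ is anisotropic, then it stays
  anisotropic over every field extension $L/F$ of odd degree.
\end{theorem}

The new case is that of unitary involutions in index~$2$. For it we return
to the notation of~\S\ref{sec:double}. Let $C_1$ and $C_2$ be the conics
of $Q_1$ and $Q_2$ over $k=F((t))$, and let
\[
  E=k(C_1\times C_2).
\]
The field $E$ splits $B'=Q_1\otimes Q_2$. The theorem will follow from the
next proposition.

\begin{proposition}
  \label{prop:E}
  If $h$ is an anisotropic hermitian space over $(B,\tau)$, then the
  space $h'$ defined in~\eqref{eq:hprime} is anisotropic over $E$.
\end{proposition}

\begin{proof}
  Suppose $h'$ is isotropic over $k(C_1)$. We may apply
  Proposition~\ref{prop:conic} with $D=B'$, $Q=Q_1$, $D_0=Q_2$ and
  $\varepsilon=1$. It yields a hermitian space $\varphi$ of dimension $s$
  over $Q_2$ such that $h'\perp-\varphi_{B'}$ has a totally isotropic
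  subspace of dimension greater than $s/2$. This contradicts
  Proposition~\ref{prop:sep}.

  The involution adjoint to $h'$ is therefore anisotropic over $k(C_1)$.
  It is orthogonal, because $\sigma$ is orthogonal and $h'$ is hermitian.
  Over $k(C_1)$ its underlying algebra is Brauer-equivalent to $Q_2$. By
  Corollary~\ref{cor:PSS}, it stays anisotropic over $k(C_1)(C_2)=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume first that $\theta$ is unitary and $\ind A=2$. Then $\theta$ is
  adjoint to an anisotropic hermitian space $(V,h)$ over an algebra
  $(B,\tau)$ as in~\S\ref{sec:double}, see~\cite[(3.1) and (4.2)]{KMRT}.
  Since $E$ splits $B'$, the involution adjoint to $h'_E$ is adjoint to a
  quadratic form over $E$, and this form is anisotropic by
  Proposition~\ref{prop:E}. The conics $C_1$ and $C_2$ are geometrically
  integral, hence
  \[
    E\otimes_FL=L((t))(C_1\times C_2)
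  \]
  is a field, of odd degree $[L:F]$ over $E$. By Springer's theorem, $h'$
  is anisotropic over $E\otimes_FL$. Now, \eqref{eq:hprime} shows that
  every isotropic vector of $h$ in $V\otimes_FL$ gives an isotropic
  vector of $h'$ over $E\otimes_FL$. Therefore $h_L$ is anisotropic.

  The other cases are known, and we recall them for completeness. If
  $\theta$ is orthogonal and $\ind A=2$, Corollary~\ref{cor:PSS} shows
  that it is adjoint to an anisotropic quadratic form over the function
  field $F(C)$ of a conic, and we apply Springer's theorem to
  $L(C)/F(C)$. A symplectic involution on a split algebra is never
  anisotropic. In the remaining cases, $\theta$ is adjoint to a hermitian
  form $h$ such that $x\mapsto h(x,x)$ is a quadratic form with values in
  $F$, to which Springer's theorem applies.
\end{proof}

The same argument controls generic splitting. Let $Y$ be the Weil transfer
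from $K$ to $F$ of the conic of $B$.

\begin{theorem}
  \label{thm:generic}
  Every anisotropic hermitian space over $(B,\tau)$ stays anisotropic
  over $F(Y)$.
\end{theorem}

\begin{proof}
  The algebra $B_k$ is the centraliser of $K\otimes_Fk$ in $B'$, hence it
  is Brauer-equivalent to $B'\otimes_FK$. Since $E$ splits $B'$, it
  follows that $B\otimes_FE$ is split over the field $K\otimes_FE$.
  Therefore $Y_E$ is the Weil transfer of a projective line, and $E(Y)$
  is purely transcendental over $E$. If $h$ is isotropic over $F(Y)$, it
  is isotropic over $E(Y)$, hence over $E$. Then $h'_E$ is isotropic, so
  $h$ is isotropic by Proposition~\ref{prop:E}.
\end{proof}

\subsection{Example: Varieties of isotropic ideals}

Let $(A,\theta)$ be as in Theorem~\ref{thm:main}, with $\theta$ unitary.
For integers $0<d_1<\cdots<d_r\leq\frac12\deg A$, let $X$ be the
$F$-variety of flags $I_1\subset\cdots\subset I_r$ of right ideals of $A$
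such that $I_i$ has reduced dimension $d_i$ and $\theta(I_r)I_r=0$. These
varieties are projective and homogeneous under the special unitary group
of $(A,\theta)$. Parimala~\cite{Parimala} showed that a projective
homogeneous variety with a zero-cycle of degree~$1$ need not have a
rational point. This does not happen here.

\begin{corollary}
  If $X$ has a zero-cycle of odd degree, then $X(F)\neq\varnothing$.
\end{corollary}

\begin{proof}
  Write $\theta$ as the adjoint involution of a hermitian space $h$ over
  a division algebra, and let $i(h)$ be the Witt index of $h$. Isotropic
  right ideals correspond to totally isotropic subspaces,
  see~\cite[\S6.A]{KMRT}. Hence $X(F)\neq\varnothing$ if and only if
  $\ind A$ divides each $d_i$ and $d_r\leq i(h)\ind A$. By hypothesis $X$
  has a point over an extension $L/F$ of odd degree. This extension does
  not change $\ind A$. Nor does it change $i(h)$, by
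  Theorem~\ref{thm:main} applied to the anisotropic part of $h$. The
  criterion holds over $L$, hence it holds over $F$.
\end{proof}

\subsection{Example: Henselian fields}

Let $F$ be a henselian valued field of residue characteristic different
from~$2$. The valuation $v$ extends uniquely to every finite-dimensional
division $F$-algebra $D$. We write $\overline D$ for the residue division
algebra and $\Gamma_D$ for the value group.

Let $\sigma$ be an $F$-linear involution on $D$. A diagonal
$\varepsilon$-hermitian space over $(D,\sigma)$ can be written, after
scaling the basis vectors, as
\begin{equation}
  \label{eq:res}
  h\simeq h_1\perp\cdots\perp h_r\qquad\text{with}\qquad
  h_i=\langle z_iu_{i1},\ldots,z_iu_{im_i}\rangle,
\end{equation}
where the $z_i$ are $\varepsilon$-symmetric, their values are pairwise
distinct modulo $2\Gamma_D$, and the $u_{i\ell}$ are units. The
\emph{residue form} $\overline h_i=\langle\overline u_{i1},\ldots,
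\overline u_{im_i}\rangle$ is hermitian for the involution on $\overline
D$ induced by $x\mapsto z_i^{-1}\sigma(x)z_i$. This involution may be
unitary even when $\sigma$ is of the first kind. We use three published
results.
\begin{enumerate}
\item[(a)] The space $h$ is anisotropic if and only if every $\overline
  h_i$ is anisotropic (Larmour~\cite{Larmour}).
\item[(b)] The dimension $[D:F]$ is the product of $[\overline D:\overline
  F]\,(\Gamma_D:\Gamma_F)$ and a power of the characteristic exponent of
  $\overline F$ (Ostrowski and Draxl, see~\cite{TW}). When this power
  is~$1$, the algebra $D$ is called \emph{defectless}.
\item[(c)] Let $L/F$ be a finite field extension. If $D$ is defectless,
  $\overline D\otimes_{\overline F}\overline L$ is a division algebra and
  $\Gamma_D\cap\Gamma_L=\Gamma_F$, then $D_L$ is a division algebra with
  residue algebra $\overline D\otimes_{\overline F}\overline L$ and value
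  group $\Gamma_D+\Gamma_L$ (Morandi~\cite[Th.~1]{Morandi}).
\end{enumerate}

\begin{theorem}
  \label{thm:hensel}
  Assume that $[D:F]$ is a power of~$2$ and that $\overline D$ has index
  at most~$2$ over its centre. Every anisotropic $\varepsilon$-hermitian
  space over $(D,\sigma)$ stays anisotropic over every extension $L/F$ of
  odd degree.
\end{theorem}

\begin{proof}
  By~(b), the algebra $D$ is defectless, $[\overline D:\overline F]$ and
  $(\Gamma_D:\Gamma_F)$ are powers of~$2$, and $[\overline L:\overline
  F]$ and $(\Gamma_L:\Gamma_F)$ are odd. The hypotheses of~(c) are
  therefore satisfied. In particular $(\Gamma_{D_L}:\Gamma_D)$ is odd,
  hence $\Gamma_D\cap2\Gamma_{D_L}=2\Gamma_D$.

  An anisotropic space $h$ is diagonalisable, so we may write it as
  in~\eqref{eq:res}. The values of the $z_i$ remain distinct modulo
  $2\Gamma_{D_L}$. Hence the residue forms of $h_L$ are the extensions of
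  the forms $\overline h_i$ to $\overline L$. Each $\overline h_i$ is
  anisotropic by~(a). Let $F_i$ be the subfield of the centre of
  $\overline D$ fixed by the involution attached to $\overline h_i$. Its
  degree over $\overline F$ is a power of~$2$, so $F_i\otimes_{\overline
  F}\overline L$ is a field of odd degree over $F_i$. By
  Theorem~\ref{thm:main}, $\overline h_i$ stays anisotropic over this
  field. Applying~(a) over $L$ completes the proof.
\end{proof}

For instance, let $\kappa$ be any field and let $D$ be a ramified
biquaternion division algebra over $\kappa((t))$. Then $[\overline
D:\kappa]\leq8$, so $\overline D$ has index at most~$2$. Springer's
theorem thus holds for all the orthogonal and symplectic involutions on
algebras Brauer-equivalent to $D$. Further iterated Laurent series give
algebras of any $2$-power index to which Theorem~\ref{thm:hensel}
applies.

\begin{remark}
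  \label{rem:limit}
  Proposition~\ref{prop:conic} applies to every biquaternion division
  algebra $Q_1\otimes Q_2$. What is missing in general is an analogue of
  Proposition~\ref{prop:sep}. The form $\langle1\rangle$, for example, is
  extended from $Q_2$ and becomes isotropic over the function field of
  the conic of $Q_1$. In the double $B'$, the spaces that come from $B$
  are kept apart from those that come from $Q_2$ by the parity of the
  valuation. We know of no substitute for this over an arbitrary
  biquaternion algebra, and there the question of Bayer-Fluckiger and
  Lenstra remains open.
\end{remark}

\begin{thebibliography}{KMRT}

\bibitem[BL]{BL}
E.~Bayer-Fluckiger and H.~W. Lenstra, Jr., \emph{Forms in odd degree
extensions and self-dual normal bases}, Amer. J. Math. \textbf{112}
(1990), 359--373.

\bibitem[BQ]{BQ}
J.~Black and A.~Qu\'eguiner-Mathieu, \emph{Involutions, odd degree
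extensions and generic splitting}, Enseign. Math. \textbf{60} (2014),
377--395.

\bibitem[De]{Dejaiffe}
I.~Dejaiffe, \emph{Formes antihermitiennes devenant hyperboliques sur un
corps de d\'eploiement}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{332} (2001), 105--108.

\bibitem[K1]{K1}
N.~A. Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an
appendix by J.-P. Tignol, Doc. Math., Extra volume for A.~A. Suslin's
sixtieth birthday (2010), 371--392.

\bibitem[K2]{K2}
N.~A. Karpenko, \emph{Isotropy of orthogonal involutions}, with an
appendix by J.-P. Tignol, Amer. J. Math. \textbf{135} (2013), 1--15.

\bibitem[KZ]{KZ}
N.~A. Karpenko and M.~Zhykhovich, \emph{Isotropy of unitary involutions},
Acta Math. \textbf{211} (2013), 227--253.

\bibitem[KMRT]{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of
involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44, Providence, RI,
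1998.

\bibitem[La]{Larmour}
D.~W. Larmour, \emph{A Springer theorem for Hermitian forms}, Math. Z.
\textbf{252} (2006), 459--472.

\bibitem[LT]{LT}
D.~W. Lewis and J.-P. Tignol, \emph{Categories with conjugation and
octagons of Witt groups}, arXiv preprint, July 2026.

\bibitem[MT]{MT}
A.~Merkurjev and J.-P. Tignol, \emph{Excellence of function fields of
conics}, Enseign. Math. \textbf{62} (2016), 421--456.

\bibitem[Mo]{Morandi}
P.~Morandi, \emph{The Henselization of a valued division algebra},
J. Algebra \textbf{122} (1989), 232--243.

\bibitem[No]{Nokhodkar}
A.~H. Nokhodkar, \emph{A Galois-type Springer theorem for hermitian and
generalized quadratic forms}, arXiv:2611.06177.

\bibitem[Pa]{Parimala}
R.~Parimala, \emph{Homogeneous varieties---zero-cycles of degree one
versus rational points}, Asian J. Math. \textbf{9} (2005), 251--256.

\bibitem[PSS]{PSS}
R.~Parimala, R.~Sridharan and V.~Suresh, \emph{Hermitian analogue of a
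theorem of Springer}, J. Algebra \textbf{243} (2001), 780--789.

\bibitem[QT]{QT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{Algebras with involution
that become hyperbolic over the function field of a conic}, Israel J.
Math. \textbf{180} (2010), 317--344.

\bibitem[Sp]{Springer}
T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\bibitem[TW]{TW}
J.-P. Tignol and A.~R. Wadsworth, \emph{Value functions on simple
algebras, and associated graded rings}, Springer Monographs in
Mathematics, Springer, Cham, 2015.

\bibitem[Wu]{Wu}
Z.~Wu, \emph{Hasse principle for hermitian spaces over semi-global
fields}, J. Algebra \textbf{458} (2016), 171--196.

\end{thebibliography}

\end{document}
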